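\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\calg}{\mathcal G}
\newcommand{\calv}{\mathcal V}
\newcommand{\calm}{\mathcal M}
\newcommand{\calb}{\mathcal B}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sr}{\mathsf r}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Recurrent random walks in a sparse random environment with arbitrary gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

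\begin{abstract}
Matzavinos, Roitershtein and Seol proved a Sinai-type limit theorem for a recurrent random walk in a sparse random environment, when the distance $d$ between successive impurities has a regularly varying tail of index $-\alpha$, $\alpha\in(0,1)$. We describe the walk for every distribution of $d$ and obtain necessary and sufficient conditions for three kinds of behavior. Sinai's localization holds if and only if $x^2P(\log d>x)\to0$. Golosov's localization holds if and only if $E(\log^2d)<\infty$. The annealed central limit theorem holds if and only if $P(\log d>x)^{-1/2}$ is self-neglecting. When $x^2P(\log d>x)$ has a finite positive limit, the walk is diffusive with a limiting probability strictly between zero and one, which we compute.
\end{abstract}

\section{Introduction: The model}\label{intro}

An \emph{environment} is a sequence $\omega=(\omega_x)_{x\in\zz}$ of numbers in $(0,1)$. The random walk in $\omega$ is the Markov chain $(X_n)_{n\ge0}$ that starts at $0$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Its law $P_\omega$ is the \emph{quenched} law. If $\omega$ is random with law $P$, then $\pp=P\otimes P_\omega$ is the \emph{annealed} law. We write $E$ for expectation under $P$.

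Sparse environments were introduced in \cite{mrs}. Let $(\lambda_k,d_k)_{k\in\zz}$ be random pairs in $(0,1)\times\nn$, and define the positions of the \emph{impurities} by $a_0=0$ and $a_k-a_{k-1}=d_k$. Put
\[
\omega_x=\begin{cases}\lambda_k&\text{if }x=a_k\text{ for some }k,\\ 1/2&\text{otherwise.}\end{cases}
\]
The resulting process is a \emph{random walk in a sparse random environment} (RWSRE). By \emph{gap} $k$ we mean the $d_k$ edges between $a_{k-1}$ and $a_k$. The \emph{potential} $(V_k)_{k\in\zz}$ is given by
\[
V_1=0,\qquad V_{k+1}-V_k=\zeta_k:=\log\frac{1-\lambda_k}{\lambda_k}.
\]
Thus $X$ is the reversible walk for which every edge of gap $k$ has conductance $e^{-V_k}$. Our standing hypothesis is the following.

\begin{assume}\label{assume}
The pairs $(\lambda_k,d_k)$ are i.i.d., $E(\zeta_1)=0$, and $\sigma^2:=E(\zeta_1^2)\in(0,\infty)$.
\end{assume}

Nothing is assumed about the law of $d_1$ or its dependence on $\lambda_1$. Since $V$ oscillates, both half-lines have infinite resistance and the walk is recurrent. All our criteria involve the function
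\[
\psi(x)=P(\log d_1>x).
\]

For $d_1\equiv1$ this is Sinai's walk. Sinai \cite{sinai} showed that $X_n$ lies within $o(\log^2n)$ of a point determined by the environment, and Golosov \cite{golosov} reduced the error to $O(1)$. Moreover $\sigma^2X_n/\log^2n$ converges in law to a variable $b_\infty$, whose density was found by Kesten \cite{kesten} and Golosov \cite{golosov2}.

The Sinai-type theorem of \cite{mrs} assumes that $P(d_1>x)$ is regularly varying of index $-\alpha$, $\alpha\in(0,1)$, and its proof takes the gaps to be independent of the drifts. It gives a function $u$, regularly varying of index $2/\alpha$, such that $X_n$ lies within $o(u(\log n))$ of a point determined by the environment, and $X_n/u(\log n)$ has a limit law. The later papers on RWSRE treat transient walks. They establish annealed limit laws \cite{moderate,strong} and weak quenched limit laws \cite{quenched}, and study favourite sites \cite{favourite}. To our knowledge the recurrent result of \cite{mrs} has not been improved.

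We remove the hypothesis on the gaps and determine exactly how far localization extends. It survives for tails much heavier than any power. For still heavier tails the walk becomes diffusive, although it remains recurrent and its potential is still Brownian.

The paper is organized as follows. Section~\ref{tube} constructs the valley in which the walk is found at time $n$. Section~\ref{main} states and discusses the results, and Section~\ref{proofs} proves them. The Appendix contains the proof of a lemma about typical environments.

\section{A tube around the potential}\label{tube}

Fix a large time $n$, which we usually omit from the notation. Intervals of indices are understood as intervals of integers. Put
\[
t=\tfrac12\log n,\qquad \Delta_k=(t-\log d_k)^+,\qquad H_k=V_k-\Delta_k,\qquad G_k=V_k+\Delta_k.
\]
We regard $H$ and $G$ as the \emph{floor} and the \emph{ceiling} of a tube around $V$, which narrows at large gaps. If $d_k\le\sqrt n$, then gap $k$ has resistance $\sqrt n\,e^{H_k}$ and its conductances add up to $\sqrt n\,e^{-G_k}$. One therefore expects an escape from gap $j$ across gap $k$ to take a time of order $ne^{H_k-G_j}$.

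Let
\[
r^+=\min\Bigl\{k\ge2:H_k>\min_{1\le j<k}G_j\Bigr\},
\]
let $b^+$ be the first minimizer of $G$ on $[1,r^+)$, and let
\begin{equation}\label{J}
J^+=\max\Bigl(G_{b^+},\max_{[1,b^+]}H\Bigr)=\min_{j\ge1}\max\Bigl(G_j,\max_{[1,j]}H\Bigr).
\end{equation}
To check the second equality, note that $\max_{[1,j]}H\ge J^+$ for $j\ge r^+$. For $j<r^+$ we have $G_j\ge G_{b^+}$, and $G_j\ge H_k$ whenever $j<k\le b^+$. Define $r^-,b^-,J^-$ in the same way by reading the gaps $0,-1,-2,\dots$ in this order, and set
\[
b=b_n=\begin{cases}b^+&\text{if }J^+\le J^-,\\ b^-&\text{otherwise.}\end{cases}
\]
For a tube of constant width this is the usual recipe for the bottom of Sinai's valley \cite[Section~2.5]{notes}. The relation between such tubes and the valleys of a Brownian path appears in \cite{schertzer}.

The \emph{route} consists of the gaps $1,\dots,b$ if $b\ge1$, and of the gaps $0,\dots,b$ if $b\le0$. Its total length is denoted by $A_n$. The \emph{valley} $\calv_n$ is the largest interval of indices that contains $b$ and on which $H_k\le G_b$. We will compare $X$ with two objects.
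\begin{itemize}
\item The \emph{equilibrium} $\mu_n$. Choose $k\in\calv_n$ with probability proportional to $d_ke^{-V_k}$, choose a uniform edge of gap $k$, and take the endpoint that has the parity of $n$.
\item The \emph{one-way walk} $Y=Y^{(n)}$. It starts at $0$ and moves symmetrically inside the gaps of the route. From an impurity it steps in the direction of gap $b$, and it is reflected at both ends of gap $b$.
\end{itemize}

The relevant scale of the potential is
\[
s=s_n=\inf\{x>0:x^2P(\Delta_1\le x)\ge1\}.
\]
Clearly $s\to\infty$, $s\le t$, and
\begin{equation}\label{s}
P(\Delta_1<s)\le s^{-2}\le P(\Delta_1\le s).
\end{equation}
Call gap $k$ \emph{long} if $\Delta_k\le s/2$. The next lemma says that the comparisons defining $b$ are typically decided by a margin of order $s$, whatever the law of the gaps. It is proved in the Appendix.

\begin{lemma}\label{typical}
Given $\delta,\eta_0>0$, there are constants $K\ge2$, $0<\eta<\min(\eta_0,1/20)$, $0<\epsilon\le1/4$ and sets of environments $\calg_n$ with $\liminf_nP(\calg_n)\ge1-\delta$ such that the following holds. Put $m=\epsilon s$ and call $j$ \emph{near} if $|j-b|\le2\eta^2s^2$. For $\omega\in\calg_n$ there are integers $l\le0<r$ such that:
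\begin{itemize}
\item[(T1)] $|l|,r,|r^\pm|\le Ks^2$, $\ |J^+-J^-|\ge2m$, and $[b-\eta s^2,b+\eta s^2]\subset\calv_n\subset(l,r)$. At most $K/\eta+1$ gaps in $[l,r]$ are long.
\item[(T2)] $H_k\le G_j-m$ whenever $l\le j<k\le b$ or $b\le k<j\le r$.
\item[(T3)] $\min(H_l,H_r)\ge G_b+m$. If $b\ge1$, then $H_l\ge H_k+m$ for all $k$ on the route. If $b\le0$, the same holds for $H_r$.
\item[(T4)] No near gap other than $b$ is long. For $j\in[l,r]$ we have $G_j\ge G_b$. Moreover $G_j\ge G_b+m$ if $j$ is not near, or if $j\ne b$ and $b$ is long.
\end{itemize}
\end{lemma}

\section{Asymptotic behavior of recurrent RWSRE}\label{main}

Assumption~\ref{assume} is in force throughout. The proofs are given in Section~\ref{proofs}.

\subsection{Arbitrary gaps}

\begin{theorem}\label{general}
For every law of the gaps the following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] $X$ and $Y^{(n)}$ can be coupled, given $\omega$, so that $n^{-1/2}\max_{i\le n}|X_i-Y_i^{(n)}|\to0$ in probability.
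\item[(b)] $\|P_\omega(X_n\in\cdot)-\mu_n\|_{TV}\le3A_n/\sqrt n+\varepsilon_n(\omega)$, where $\varepsilon_n\to0$ in $P$-probability.
\end{itemize}
\end{theorem}

Part (a) determines the whole path on the diffusive scale. When the walk is invisible on that scale because its route is short, part (b) determines the law of $X_n$ down to single sites. The remaining results are deduced from this theorem.

\subsection{Sinai's localization}

\begin{theorem}\label{sinai-thm}
The following are equivalent.
\begin{itemize}
\item[(i)] $x^2\psi(x)\to0$ as $x\to\infty$.
\item[(ii)] There are functions $x_n(\omega)$ such that $X_n/x_n\to1$ in $\pp$-probability.
\item[(iii)] $X_n/\sqrt n\to0$ in $\pp$-probability.
\end{itemize}
In this case $X_n/a_{b_n}\to1$ and $\log^+|X_n|/\log n\to0$ in $\pp$-probability, and $\sigma^2b_n/\log^2n\Rightarrow b_\infty$.
\end{theorem}

Thus there is no intermediate power law. Either $|X_n|=n^{o(1)}$, or along a subsequence the walk is diffusive with probability bounded away from zero.

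\begin{corollary}\label{stable}
Suppose that $a_k/c(k)\Rightarrow S\in(0,\infty)$ as $k\to+\infty$, where $c$ is regularly varying of index $1/\alpha$ and $\alpha\in(0,1]$. Then under $\pp$,
\[
\frac{X_n}{c(\log^2n)}\Rightarrow\operatorname{sign}(b_\infty)\,\bigl|b_\infty/\sigma^2\bigr|^{1/\alpha}\,S,
\]
where $S$ and $b_\infty$ are independent.
\end{corollary}

For $\alpha<1$ this is the setting of \cite{mrs}, now with an explicit limit and with dependence allowed within a pair $(\lambda_k,d_k)$. Gaps of finite mean correspond to $c(k)=k$ and $S=E(d_1)$. For stationary drifts that are not i.i.d., see Remark~\ref{stationary}.

\subsection{Golosov's localization}

\begin{theorem}\label{golosov-thm}
If $E(\log^2d_1)<\infty$, then $(X_n-a_{b_n})_n$ is tight under $\pp$. If $E(\log^2d_1)=\infty$, then $(X_n-x_n(\omega))_n$ is not tight for any choice of the functions $x_n$.
\end{theorem}

In the setting of \cite{mrs}, the error $o(u(\log n))$ is therefore $O(1)$. The two kinds of localization have different thresholds: for $\psi(x)\sim1/(x^2\log x)$, Sinai's holds and Golosov's fails.

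\subsection{The diffusive regime}

Let $\phi=\psi^{-1/2}$. We say that $\phi$ is \emph{self-neglecting} if it is finite everywhere and
\begin{equation}\label{sn}
\phi\bigl(x+\phi(x)\bigr)/\phi(x)\to1\qquad\text{as }x\to\infty.
\end{equation}
For monotone functions this agrees with the classical notion \cite[Section~2.11]{bgt}. It holds whenever $\psi$ is regularly varying and $x^2\psi(x)\to\infty$.

\begin{theorem}\label{clt}
The following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is self-neglecting.
\item[(ii)] $X_n/\sqrt n\Rightarrow N(0,1)$ under $\pp$.
\item[(iii)] $\lim_{\gamma\downarrow0}\limsup_n\pp(|X_n|\le\gamma\sqrt n)=0$.
\end{itemize}
In this case there are signs $\varsigma_n(\omega)=\pm1$ with $P(\varsigma_n=1)\to1/2$ such that the quenched law of $(\varsigma_nX_{\lfloor nu\rfloor}/\sqrt n)_{0\le u\le1}$ converges in $P$-probability to the law of $|B|$, where $B$ is a standard Brownian motion.
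\end{theorem}

The annealed limit is that of a simple random walk, but the environment confines the rescaled path to one half-line.

\subsection{The critical regime}

Let $D_n$ be the length of the gap occupied at time $n$, that is, $D_n=d_k$ if $a_{k-1}<X_n\le a_k$.

\begin{theorem}\label{critical}
Suppose that $x^2\psi(x)\to\theta\in(0,\infty)$, and let $\nu>1$ solve $\nu(\nu-1)=2\theta/\sigma^2$. Then under $\pp$,
\[
\frac{X_n}{\sqrt n}\Rightarrow(1-p)\,\delta_0+p\,N(0,1),\qquad p=\frac{(\nu-1)(8\nu+3)}{2(4\nu^2-1)}.
\]
Moreover, for $0<x\le1$,
\[
\lim_{n\to\infty}\pp\bigl(D_n\le n^{x/2}\bigr)=\frac{\nu+3}{4(2\nu-1)}\,x^{2\nu-2}-\frac{\nu-1}{4(2\nu+1)}\,x^{2\nu}.
\]
\end{theorem}

The weight $p$ tends to $0$ as $\theta\to0$ and to $1$ as $\theta\to\infty$, matching Theorems~\ref{sinai-thm} and~\ref{clt}. The proof uses a Brownian motion decorated by a Poisson process. That object, and the critical role of the tail $x^{-2}$, are known from the study of maxima of perturbed random walks \cite{hw,ip}.

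\section{Proofs}\label{proofs}

We write $T_x$ for the hitting time of $x$. Constants $c,C$ do not depend on $n$ and may change from line to line. Since $\delta$ in Lemma~\ref{typical} is arbitrary, statements about convergence in probability need only be proved on $\calg_n$.

\subsection{Proof of Theorem~\ref{general}}

Let $\omega\in\calg_n$ and suppose that $b\ge1$. The other case is a mirror image. All error terms are uniform on $\calg_n$. In this subsection $\mathbf E$ denotes quenched expectation, and we use repeatedly that $s^Ce^{-m}\to0$.

\medskip\noindent\emph{Step 1: shortening the gaps.}
Replace each $d_k$ by $\min(d_k,\lceil s\sqrt n\rceil)$. This changes neither $V$ nor the tube. The old and new walks can be coupled to agree until the new one has crossed a shortened gap. On each side only the first such gap matters, and the steps made in it form a reflected simple random walk. By Doob's inequality, the walks disagree by time $n$ with probability at most $2s^{-2}$. The same applies to $Y$.

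In (b) we may assume that $A_n\le\sqrt n/3$. Then no gap of the route is shortened. Neither is any other gap of $\calv_n$, because such a gap would have $H_k=G_k\ge G_b+m$ by (T4). So $\mu_n$ is unchanged.

We may therefore assume that $d_k\le2s\sqrt n$ for all $k$. The resistance $R_k=d_ke^{V_k}$ and the weight $w_k=d_ke^{-V_k}$ of gap $k$ then satisfy
\[
\sqrt n\,e^{H_k}\le R_k\le2s\sqrt n\,e^{H_k},\qquad \sqrt n\,e^{-G_k}\le w_k\le2s\sqrt n\,e^{-G_k}.
\]
In particular,
\begin{equation}\label{pairs}
\sum w_jR_k=o(n),\qquad\text{the sum being over the pairs $(j,k)$ in (T2).}
\end{equation}

\noindent\emph{Step 2: confinement.}
We use a standard fact about a walk with conductances $c(\cdot)$ that is reflected at a site $y$. During a passage from $x\ge y$ to $x+1$, each edge $e$ between $y$ and $x$ is crossed $2c(e)/c(x,x+1)$ times on average. Also, for $f(x)=\mathbf E_yT_x$ the process $f(X_i)-i$ is a martingale, so that $T_x\le n$ has probability at most $n/f(x)$.

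Erasing the excursions to the left of $a_{b-1}$ only shortens the passage from $a_{b-1}$ to $a_r$, and for $y=a_{b-1}$ we have $f(a_r)\ge2w_bR_r$. The same reasoning applies to the passage from $a_b$ to $a_{l-1}$. Finally, the walk hits $a_{l-1}$ before $a_b$ with probability at most $\sum_{k=1}^bR_k/R_l$. By (T3),
\[
P_\omega(T_{a_{l-1}}\wedge T_{a_r}\le n)\le\sum_{k=1}^b\frac{R_k}{R_l}+\frac n{2w_bR_l}+\frac n{2w_bR_r}=o(1).
\]
From now on we replace $X$ by the walk reflected at $a_{l-1}$ and $a_r$.

\medskip\noindent\emph{Step 3: reaching gap $b$.}
Let $z=a_{b-1}$ and $T=T_z$. As in \cite{quenched}, we split the passage from $a_{k-1}$ to $a_k$, $1\le k<b$, into the steps made in gap $k$ and those made to its left. The former have mean number $d_k^2$. Let $\cald_1$ be the total number of the latter. By \eqref{pairs},
\begin{equation}\label{reach}
\mathbf E\cald_1=2\sum_{1\le k<b}\ \sum_{l\le j<k}w_jR_k=o(n),\qquad\mathbf ET\le A_n^2+o(n).
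\end{equation}

\noindent\emph{Step 4: mixing.}
Let $\pi(x)$ be the sum of the conductances at $x$, and let $w=\sum_{k=l}^rw_k$. The two-step chain $Q$ on the sites with the parity of $z$ is reversible with respect to the probability $\mu=\pi/w$, and it has nonnegative spectrum.

Let $x$ be a site of gap $i$. The computation of Step~3 bounds $\mathbf E_xT_z$ by $o(n)$ plus the sum of $d_k^2$ over all $k$ between $i$ and $b$ inclusive. By (T4), near gaps other than $b$ have $d_k^2\le ne^{-s}$, and the gaps that are not near have total $\mu$-mass at most $Cs^3e^{-m}$. Hence
\begin{equation}\label{hit}
\mathbf E_\mu T_z\le d_b^2+o(n).
\end{equation}
The sequence $q_i=Q^i(z,z)/\mu(z)-1$ is nonnegative and nonincreasing. Its sum over $i\ge0$ is the mean hitting time of $z$ by $Q$ started from $\mu$ \cite[Lemma~2.11]{af}, which is $\frac12\mathbf E_\mu T_z$. By the Cauchy--Schwarz inequality and reversibility,
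\[
4\|Q^i(z,\cdot)-\mu\|_{TV}^2\le q_{2i}\le\frac{\mathbf E_\mu T_z}{2(2i+1)}.
\]
So $u$ steps after time $T$, the walk is within $(\mathbf E_\mu T_z/u)^{1/2}$ of the equilibrium of the appropriate parity. For the parity of $n$, that equilibrium is within $o(1)$ of $\mu_n$, because $\calv_n$ contains all near gaps. Therefore
\[
\|P_\omega(X_n\in\cdot)-\mu_n\|_{TV}\le P_\omega(T>n/2)+\sqrt{2\mathbf E_\mu T_z/n}+o(1)\le\frac{2A_n^2}n+\frac{\sqrt2A_n}{\sqrt n}+o(1).
\]
This proves (b).

\medskip\noindent\emph{Step 5: the coupling.}
Among the $n$ steps that follow time $T$, let $\cald_2$ count those made in gaps $j$ with $G_j\ge G_b+m$. Writing $p_i$ for the $i$-step kernel, reversibility and the strong Markov property give
\[
\sum_{i<n}\frac{p_i(z,x)}{\pi(x)}=\sum_{i<n}\frac{p_i(x,z)}{\pi(z)}\le\sum_{i<n}\frac{p_i(z,z)}{\pi(z)}\le\frac{n+\mathbf E_\mu T_z}w.
\]
By \eqref{hit}, gap $j$ receives on average at most $Cs^2n\,w_j/w_b$ of these $n$ steps. Together with \eqref{reach}, this shows that $\cald=\cald_1+\cald_2$ has mean $o(n)$.

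Delete from $X$ the steps counted by $\cald_1$, and all steps made outside gap $b$ after time $T$. By the strong Markov property, what remains is a copy of $Y$. Let $Z^k(u)$ be the sum of the first $u$ steps that $X$ makes in gap $k$. It is a simple random walk reflected at both ends of an interval of length $d_k$. Let $N_k(i)$ and $N_k'(i)$ be the numbers of steps made in gap $k$ by time $i$ by $X$ and by $Y$. Then
\[
X_i=\sum_kZ^k(N_k(i)),\qquad Y_i=\sum_kZ^k(N'_k(i)).
\]
The gaps that are not long have total length at most $Cs^2e^{-s/2}\sqrt n=o(\sqrt n)$.

We claim that $|N_k(i)-N_k'(i)|\le\cald$ for every long gap $k$ and every $i\le n$. If $i\le T$ or $b$ is long, then by (T4) at most $\cald$ of the first $i$ steps are deleted, and the claim follows. Otherwise $k\ne b$, and $Y$ has made all its steps in gap $k$ by time $T$. The difference then counts deleted steps in gap $k$, and these are included in $\cald$ by (T4).

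The number of long gaps is bounded. Each $Z^k$ is a $1$-Lipschitz function of a simple random walk, so its oscillation over time intervals of length $o(n)$ in $[0,n]$ is $o(\sqrt n)$ in probability. This proves (a).\qed

\subsection{Three auxiliary lemmas}

\begin{lemma}\label{joint}
Let $N\to\infty$ and let $f_N:\nn\to[0,\infty)^p$. Suppose that the process $\sum_{1\le k\le Nu}f_N(d_k)$, $u\ge0$, converges in law to a subordinator. Then it converges jointly with $V_{\lfloor Nu\rfloor}/(\sigma\sqrt N)$, and the limit of the latter is an independent standard Brownian motion. The negative indices give an independent copy of this limit.
\end{lemma}

\begin{proof}
The joint increments form a rowwise i.i.d.\ array, and their sums are tight. Every subsequence thus has a further subsequence that converges to a L\'evy process (see \cite[Theorem~16.14]{kallenberg}). Its Brownian coordinate has no jumps, and its other coordinates have no Gaussian part. They are independent by the L\'evy--It\^o decomposition.
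\end{proof}

\begin{lemma}\label{two}
(a) Suppose that $k^-\le0<k^+$, that $d_{k^\pm}\ge\sqrt n$, and that $\Delta_k>2\max_{[k^-,k^+]}|V|$ for $k^-<k<k^+$. Then the route contains $k^+$ if $V_{k^+}\le V_{k^-}$, and it contains $k^-$ otherwise.

(b) Suppose that the route contains a gap $k$ with $d_k/\sqrt n\to\infty$, and that the gaps preceding it have total length $o(\sqrt n)$. Then $(Y_{\lfloor nu\rfloor}/\sqrt n)_{0\le u\le1}$, multiplied by the direction of the route, converges in law to $|B|$.
\end{lemma}

\begin{proof}
(a) For $j,k\in(k^-,k^+)$ we have $H_k<V_{k^\pm}<G_j$, while $H_{k^\pm}=G_{k^\pm}=V_{k^\pm}$. So $b^+\ge k^+$ and $b^-\le k^-$, and $J^\pm=V_{k^\pm}$ by \eqref{J}.

(b) The mean time that $Y$ needs to reach gap $k$ is the sum of the squares of the preceding lengths, which is $o(n)$. It then moves as a reflected simple random walk.
\end{proof}

For the third lemma, suppose that $x^2\psi(x)\to\theta\in[0,\infty)$. Put $N=t^2/\sigma^2$ and $\vartheta=\theta/\sigma^2$, and note that $ct\le s\le t$. Let $W$ be a two-sided standard Brownian motion. Take an independent Poisson process on $\rr\times(0,\infty)$ with intensity $2\vartheta\ell^{-3}\,du\,d\ell$. We call $u$ an \emph{atom} with mark $\ell(u)=\ell$ if $(u,\ell)$ is a point of this process, and we set $\ell(u)=0$ elsewhere. Define
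\[
\sH=W-(1-\ell)^+,\qquad\sG=W+(1-\ell)^+.
\]
These functions are upper and lower semicontinuous, respectively. Let
\[
\sr^+=\inf\Bigl\{u>0:\sH(u)>\inf_{[0,u)}\sG\Bigr\},\qquad\sJ^+=\inf_{u\ge0}\max\Bigl(\sG(u),\sup_{[0,u]}\sH\Bigr),
\]
and let $\sfb^+$ be the first minimizer of $\sG$ on $[0,\sr^+]$. Define $\sJ^-$, $\sfb^-$ and $\sfb$ as in Section~\ref{tube}. For $\theta=0$ this is the standard construction of Sinai's limit with depth $2$ \cite[Section~2.5]{notes}, so $\sfb/4$ has the law of $b_\infty$.

By Lemma~\ref{joint} and Skorokhod's representation, we may assume that almost surely $V_{\lfloor Nu\rfloor}/t\to W(u)$ locally uniformly, and that the points $(k/N,\log d_k/t)$ converge vaguely to the Poisson process on $\rr\times(0,\infty]$.

\begin{lemma}\label{limit}
In this coupling $b_n/N\to\sfb$ and $G_{b_n}/t\to\sG(\sfb)$ in probability. Almost surely $\sJ^+\ne\sJ^-$, and $\sfb$ is the unique minimizer of $\sG$ on an interval that contains $0$, has $\sfb$ in its interior, and has $\sH>\sG(\sfb)$ at both ends.
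\end{lemma}

\begin{proof}
The almost sure convergence has two consequences.
\begin{itemize}
\item[(S1)] For every $u$ there are $k_n$ with $k_n/N\to u$ and $(H_{k_n},G_{k_n})/t\to(\sH(u),\sG(u))$.
\item[(S2)] If $k_n/N\to u$, then $\limsup H_{k_n}/t\le\sH(u)$ and $\liminf G_{k_n}/t\ge\sG(u)$.
\end{itemize}
Also, almost surely the minima of $\sG$ over disjoint closed rational intervals are distinct, since their difference contains an independent Gaussian summand.

Fix a realization and a subsequence along which $\calg_n$ occurs. Passing to a further subsequence, we may assume that $b^\pm/N$ converge, that $(l,b,r)/N\to(l',b',r')$, and, by symmetry, that $b\ge1$.

Use the second formula in \eqref{J} for the upper bound and the first for the lower bound. Then (S1) and (S2) give $J^\pm/t\to\sJ^\pm$. By (T1), $\sJ^+<\sJ^-$ and $l'<b'<r'$. By (T4), $b'$ minimizes $\sG$ on $(l',r')$ and $G_b/t\to\sG(b')$. By (T3), $\sH(l')$ and $\sH(r')$ exceed $\sG(b')$. Hence $b'$ is the unique minimizer of $\sG$ on $[l',r']$, and $\sr^+\le r'$. By (T2), $\sH(v)\le\sG(u)$ for $0\le u<v<b'$, so $\sr^+\ge b'$. Thus $b'=\sfb^+=\sfb$.

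It follows that $\mathbf 1_{\calg_n}\bigl(|b_n/N-\sfb|+|G_{b_n}/t-\sG(\sfb)|\bigr)\to0$ almost surely. Finally, $\calg_n$ occurs infinitely often with probability at least $1-\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{sinai-thm} and Corollary~\ref{stable}}\label{sinai-proof}

\emph{Sufficiency of (i).} Lemma~\ref{limit} gives $\sigma^2b_n/\log^2n=b_n/(4N)\Rightarrow b_\infty$. By (i), for every fixed $C$,
\begin{equation}\label{small}
\max_{|k|\le CN}\log d_k=o(t)\qquad\text{in probability.}
\end{equation}
Thus $A_n=n^{o(1)}$, and Theorem~\ref{general}(b) applies. By (T4), with probability tending to one on $\calg_n$, $X_n$ lies in a near gap. This gives (iii) and $\log^+|X_n|=o(\log n)$. As $\eta$ can be taken arbitrarily small, $X_n/a_b\to1$ will follow once we show that, for each $\kappa>0$,
\begin{equation}\label{relative}
\lim_{\beta\downarrow0}\limsup_{n\to\infty}P\Bigl(\sum_{|k-b|\le\beta N}d_k>\kappa|a_b|\Bigr)=0.
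\end{equation}

Since $b_\infty\ne0$ almost surely, we can choose $\gamma>0$ so that, outside an event of small probability, $3\gamma N\le|b|\le N/\gamma$ and $G_k\ge G_b$ for $|k-b|\le\gamma N$. Take $\beta$ much smaller than $\gamma$, and cover the possible values of $b$ by $O(1/\beta)$ intervals $I$ of length $\beta N$. Let $I^*$ be the $\beta N$-neighborhood of $I$, and let $i$ be the first index to the right of $I^*$. Let $I_0$ consist of the first $\lfloor\gamma N\rfloor$ gaps on the same side of the origin as $I$.

With probability tending to one as $n\to\infty$ and then $\beta\to0$, the potential varies by at most $\beta^{1/3}t$ over each $I^*\cup\{i\}$. If so, and if $b\in I$, then by \eqref{small} the event in \eqref{relative} implies both
\[
\min_{i\le k\le i+\gamma N/2}(V_k-V_i)\ge-2\beta^{1/3}t\qquad\text{and}\qquad\sum_{k\in I^*}d_k>\kappa\sum_{k\in I_0}d_k.
\]
These two events depend on disjoint sets of pairs. By Donsker's theorem, the first has limiting probability $O(\beta^{1/3})$. By exchangeability, $\sum_{I^*}d_k/\sum_{I^*\cup I_0}d_k$ has mean $O(\beta)$, so the second has probability $O(\beta)$. Summing over $I$ gives $O(\beta^{1/3})$, which proves \eqref{relative}.

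\medskip\noindent\emph{Necessity of (i).} Let $\bar\psi(x)=P(\log d_1\ge x)$. If (i) fails, there is $c>0$ such that $x_0^2\bar\psi(x_0)\ge c$ for a sequence $x_0\to\infty$. Let $x$ maximize the upper semicontinuous function $x^3\bar\psi(x)$ on $[0,x_0]$. Then
\[
x\to\infty,\qquad x^2\bar\psi(x)\ge c,\qquad\bar\psi(x/4)\le64\,\bar\psi(x).
\]
Take $n=\lfloor e^x\rfloor$, and let $k^\pm$ be the first index on each side with $\log d_k\ge x/4$. For $\gamma>0$, the event that $|k^\pm|\le\gamma/\bar\psi(x)$ and $\log d_{k^\pm}\ge x$ on both sides has probability at least $\bigl((1-e^{-\gamma})/64\bigr)^2-o(1)$. By Donsker's theorem, the event that $|V_k|>x/10$ for some $|k|\le\gamma x^2/c$ has probability at most $Ce^{-c'/\gamma}+o(1)$, where $c'>0$.

For a small fixed $\gamma$, the first event occurs without the second with probability bounded away from zero. In that case $d_{k^\pm}\ge n$. The gaps in between have $\Delta_k>x/5$ and total length $O(x^2e^{x/4})=o(\sqrt n)$. By Lemma~\ref{two} and Theorem~\ref{general}(a), the quenched law of $|X_n|/\sqrt n$ on this event approaches that of $|B_1|$ in probability. This rules out (ii) and (iii).\qed

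\begin{proof}[Proof of Corollary~\ref{stable}]
Since $\max_{1\le j\le k}d_j\le a_k$, the sequence $kP(d_1>Cc(k))$ is bounded for some $C$. So $d_1$ has a finite moment of some positive order, and (i) holds. The process $a_{\lfloor Nu\rfloor}/c(N)$ converges to a two-sided subordinator $\mathcal S$, with $\mathcal S(u)$ distributed as $\operatorname{sign}(u)|u|^{1/\alpha}S$. By Lemma~\ref{joint} it is independent of $W$, and we may include it in the coupling of Lemma~\ref{limit}. As $\sfb$ is a function of $W$, it is almost surely a continuity point of $\mathcal S$. Hence $a_{b_n}/c(N)\Rightarrow\mathcal S(\sfb)$. It remains to use $X_n/a_{b_n}\to1$ and $N=\log^2n/(4\sigma^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{golosov-thm}}

If $x^2\psi(x)\not\to0$, then $E(\log^2d_1)=\infty$, and the necessity argument in Section~\ref{sinai-proof} rules out tightness. So we assume $x^2\psi(x)\to0$. By Theorem~\ref{general}(b), we may replace the quenched law of $X_n$ by $\mu_n$.

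We need three classical facts about centered random walks of finite positive variance. They apply to $V$ read in either direction. Let $U_k(dy)=P(V_k\in dy,\ \min_{[1,k]}V\ge0)$ and $U=\sum_{k\ge1}U_k$.
\begin{itemize}
\item[(F1)] $P(\min_{[1,M]}V\ge-y)\le C(1+y)/\sqrt M$ for all $y\ge0$ and $M\ge1$ \cite{kozlov}.
\item[(F2)] The ladder heights have finite mean \cite[Section~XVIII.5]{feller}.
\item[(F3)] $U$ is the renewal measure of the weak ascending ladder heights \cite[Section~XII.2]{feller}. Hence $U([y,y+1])\le C$ and $U([0,y])\ge cy$ for $y\ge0$.
\end{itemize}

Let $\calg_n'$ be the part of $\calg_n$ on which $\max_{[l,r]}\log d_k<m$. By \eqref{small}, $P(\calg_n\setminus\calg_n')\to0$. On $\calg_n'$, (T4) gives $V_j>V_b$ for all $j\in[l,r]$ that are not near. So the first minimizer $j^*$ of $V$ on $[l,r]$ is near. Put $M=\lfloor\eta s^2/2\rfloor$. Then $[j^*-M,j^*+M]\subset\calv_n$, and all near indices are within $M/2$ of $j^*$. Moreover, the events
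\[
\calm^+(j)=\{V_k\ge V_j\text{ for }j<k\le j+M\},\qquad\calm^-(j)=\{V_k>V_j\text{ for }j-M\le k<j\}
\]
both occur for $j=j^*$.

Let $\calb(j)$ be the shifts of an event $\calb(1)$, where $\calb(j)$ depends only on the pairs with index $\ge j$ (sign $+$) or only on those with index $<j$ (sign $-$). Sum over the $O(M)$ possible values of $j^*$, and apply (F1) on the other side of $j^*$. This gives
\begin{equation}\label{union}
P\bigl(\calg_n'\cap\calb(j^*)\bigr)\le C\sqrt M\,P\bigl(\calm^\pm(1)\cap\calb(1)\bigr).
\end{equation}

\noindent\emph{The case $E(\log^2d_1)<\infty$.} Let $L_k=\log d_k+|\zeta_k|$, so that $E(L_1^2)<\infty$. The pair with index $k$ is independent of $V_1,\dots,V_k$. Applying (F1) after step $k$, we get, for $1\le k\le M/2+1$ and $f\ge0$,
\begin{equation}\label{meander}
\sqrt M\,E\bigl(f(V_k,L_k);\calm^+(1)\bigr)\le C\int E\bigl(f(y,L_1)(1+y+L_1)\bigr)\,U_k(dy).
\end{equation}
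Take $f(y,L)=\min(1,e^{L-y})$. By (F3), the right-hand sides sum over $k$ to at most $CE\bigl((1+L_1)^2\bigr)<\infty$. The same estimate holds to the left of the minimum. Indeed, $d_ke^{-V_k}\le e^{L_k-V_{k+1}}$, and for $k\le0$ the pair with index $k$ is independent of $V_{k+1},\dots,V_1$.

By \eqref{union} and Markov's inequality, for every $\gamma\in(0,1)$ there is $i_0$ such that, for all large $n$,
\[
P\Bigl(\calg_n';\ \sum_{i_0<|k-j^*|\le M/2}d_ke^{V_{j^*}-V_k}>\gamma\Bigr)\le\gamma.
\]
When this sum is at most $\gamma$, the gaps with $|k-j^*|>i_0$ have $\mu_n$-mass at most $\gamma+o(1)$. In that case also $|b-j^*|\le i_0$, since $G_b\le G_{j^*}$ implies $d_be^{V_{j^*}-V_b}\ge1$. Finally, \eqref{union} and \eqref{meander} with $f=\mathbf 1_{\{L>x\}}$, $x\to\infty$, show that the lengths $d_k$, $|k-j^*|\le i_0$, are tight on $\calg_n'$. Hence $X_n-a_{b_n}$ is tight.

\medskip\noindent\emph{The case $E(\log^2d_1)=\infty$.} We show that $\max_y\mu_n(y)\to0$ in probability, which excludes tightness. On $\calg_n'$,
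\[
\max_y\mu_n(y)\le2\Big/\max_{j^*-M\le k<j^*}d_ke^{V_{j^*}-V_k}.
\]
By \eqref{union}, it suffices to prove that $P(\cale_M)=o(M^{-1/2})$ for every fixed $x>0$, where
\[
\cale_i=\{V_k>V_{i+1}\text{ and }\log d_k\le x+V_k-V_{i+1}\text{ for }1\le k\le i\}.
\]
Let $1=\tau_0<\tau_1<\cdots$ be the strict descending ladder epochs of $V$. The pairs
\[
\chi_h=V_{\tau_{h-1}}-V_{\tau_h},\qquad\Lambda_h=\max_{\tau_{h-1}\le k<\tau_h}\bigl(\log d_k-V_k+V_{\tau_{h-1}}\bigr),\qquad h\ge1,
\]
are i.i.d., and $E(\chi_1)<\infty$ by (F2).

We claim that $E(\Lambda_1^+)=\infty$. For large $y$, let $\Xi$ count the $k\in[1,\tau_1)$ with $V_k\le y$ and $\log d_k>2y$. By (F3), $E(\Xi)=\psi(2y)U([0,y])\ge cy\psi(2y)$. From any point of $[0,y]$, the potential becomes negative within $\lceil y^2\rceil$ steps with probability at least $c$. So from any starting point it makes on average at most $Cy^2$ visits to $[0,y]$ before becoming negative. Therefore $E(\Xi\mid\Xi\ge1)\le1+Cy^2\psi(2y)\le C$, and
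\[
P(\Lambda_1>y)\ge P(\Xi\ge1)\ge cy\psi(2y).
\]
The right-hand side is not integrable, which proves the claim. By the Borel--Cantelli lemma, $\limsup_h\Lambda_h/h=\infty$ almost surely. With the law of large numbers this gives
\[
\rho_j:=P(\Lambda_h\le x+\chi_1+\dots+\chi_h\text{ for all }h\le j)\to0\qquad\text{as }j\to\infty.
\]

On $\cale_i$ we have $i+1=\tau_h$ for some $h$. If $h>j$, the last $j$ excursions, listed in reverse order, satisfy the event that defines $\rho_j$, and they are independent of $\tau_{h-j}$. By stationarity, $P(\cale_i)$ is nonincreasing in $i$. By (F1), the mean number of ladder epochs up to $M+1$ is at most $C\sqrt M$. Thus
\[
MP(\cale_M)\le\sum_{i\le M}P(\cale_i)\le j+\rho_j\sum_{h>j}P(\tau_{h-j}\le M+1)\le j+C\rho_j\sqrt M.
\]
Divide by $\sqrt M$, and let $M\to\infty$ and then $j\to\infty$.\qed

\subsection{Proof of Theorem~\ref{clt}}

\emph{(i) implies (ii) and the quenched statement.} Fix $\gamma\in(0,1)$. Iterating \eqref{sn} along the sequence $x_{i+1}=x_i+\phi(x_i)$ and using monotonicity, we obtain, for all large $x$ and all $y\ge x$,
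\[
\phi(x)\le\phi(y)\le(1+\gamma)\phi(x)+2\gamma(y-x).
\]
It follows first that $\phi(x)=o(x)$, and then that
\begin{equation}\label{sn2}
\psi\bigl(x+y\phi(x)\bigr)/\psi(x)\to1\qquad\text{for every }y\in\rr.
\end{equation}

Write $\phi=\phi(t)$, and let $k^\pm$ be the first index on each side with $\log d_k>t$. Apply Lemma~\ref{joint} with $N=\phi^2=1/\psi(t)$. It shows that $k^\pm/\phi^2$ and $\max_{[k^-,k^+]}|V|/\phi$ are tight, and that $(V_{k^+}-V_{k^-})/\phi$ has a symmetric limit law without atoms.

Fix $y>0$. By \eqref{sn2}, with probability tending to one, no gap in $[k^-,k^+]$ has $|\log d_k-t|<y\phi$. As $y$ is arbitrary, the hypothesis of Lemma~\ref{two}(a) holds with probability tending to one. So does that of Lemma~\ref{two}(b), because $d_{k^\pm}\ge e^\phi\sqrt n$ and the gaps in between have total length $O(\phi^2e^{-\phi}\sqrt n)$. Let $\varsigma_n$ be the direction of the route. Then $P(\varsigma_n=1)\to1/2$, and Theorem~\ref{general}(a) gives the quenched statement. Averaging over the environment gives (ii).

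\medskip\noindent\emph{(ii) implies (iii).} This is immediate.

\medskip\noindent\emph{(iii) implies (i).} If $d_1$ is bounded, (iii) fails by Theorem~\ref{sinai-thm}. Suppose that $d_1$ is unbounded and \eqref{sn} fails. Along a sequence $x\to\infty$, with $\phi=\phi(x)$, the ratio $\psi(x+\phi)/\psi(x)$ then converges to a limit smaller than $1$. Choose $n$ so that $0\le t-x-2\phi\le1$.

Let $1\le j<j'$ be the first two positive indices with $\log d_k>x$. Consider the event that
\[
j'\le\phi^2,\qquad\log d_j\le x+\phi,\qquad V_{j'}-V_j>5\phi,
\]
and that the mirror-image conditions hold on the negative side. By Lemma~\ref{joint}, its probability is bounded away from zero. On this event $\Delta_j,\Delta_{j'}\le2\phi+1$, so $H_{j'}>G_j$ and hence $b^+<j'$. The same holds on the left. Whichever side is chosen, $A_n\le C\phi^2e^{-\phi}\sqrt n=o(\sqrt n)$. Since $|Y_n|\le A_n$, Theorem~\ref{general}(a) shows that (iii) fails.\qed

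\subsection{Proof of Theorem~\ref{critical}}

We use the coupling of Lemma~\ref{limit}. Note that $\nu(\nu-1)=2\vartheta$.

\medskip\noindent\emph{Step 1: reduction to the limiting tube.}
L\'evy's modulus of continuity bounds $|W(u)-W(u_0)|^2$ locally by $C|u-u_0|\log(1/|u-u_0|)$. So almost surely, for all $u_0$,
\begin{equation}\label{levy}
\int\bigl(W(u)-W(u_0)\bigr)^{-2}du=\infty\qquad\text{over each one-sided neighborhood of }u_0.
\end{equation}
Consequently, each of the countably many local minimizers $u_0$ of $W$ is a limit of atoms $u$ with $\ell(u)>W(u)-W(u_0)$. A local minimizer of $\sG$ that is not an atom would be a local minimizer of $W$ without this property. Hence $\sfb$ is an atom almost surely. Since $\Delta_{b_n}/t\to(1-\ell(\sfb))^+<1$, the index $b_n$ is the one that approximates this atom.

Let $\sfb^*$ be the first atom with mark at least $1$ on the way from $0$ to $\sfb$, or $\sfb^*=\sfb$ if there is none. Put $\ell^*=\ell(\sfb^*)$. Almost surely no mark equals $1$.

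If $\ell^*>1$, then Lemma~\ref{two}(b) and Theorem~\ref{general}(a) apply. Thus $|X_n|/\sqrt n$ is asymptotically distributed as $|B_1|$, its sign is that of $\sfb^*$, and $D_n>\sqrt n$ with probability tending to one.

If $\ell^*<1$, then $A_n=o(\sqrt n)$ and Theorem~\ref{general}(b) applies. Consider indices $j_n\ne b_n$ in $\calv_n$, along a subsequence on which $\calg_n$ occurs and $j_n/N$ converges. If the limit differs from $\sfb$, then $\liminf G_{j_n}/t>\sG(\sfb)$ by (S2) and the uniqueness of the minimizer. If it equals $\sfb$, then $G_{j_n}/t\to W(\sfb)+1>\sG(\sfb)$. So the other gaps of $\calv_n$ have ceilings above $G_{b_n}$ by an amount of order $t$, and $\mu_n$ concentrates on gap $b_n$. Therefore $X_n/\sqrt n\to0$ and $\log D_n/t\to\ell^*$.

The law of the limiting tube is invariant under reflection, so it remains to find the law of $\ell^*$.

\medskip\noindent\emph{Step 2: rays.}
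Consider the horizontal ray that starts at $0$ at a fixed level $y\in(-1,1)$ and goes to the right. Follow it while $\sH<y<\sG$. By \eqref{levy}, it almost surely leaves the tube at an atom, either through the ceiling ($\sG<y$) or through the floor ($\sH>y$). By semicontinuity, $\sJ^+<y$ in the first case and $\sJ^+>y$ in the second. For $y=0$ each case has probability $1/2$, by the symmetry $W\mapsto-W$.

Now start a ray, in either direction, from an atom $u$ with mark $\ell<1$, at the level $y=\sG(u)$. Along the ray, $\mathsf R=1-y+W$ is a Brownian motion started at $\ell$. Let $\tau$ be the time at which it hits $1$. Before $\tau$ the ray cannot leave through the floor, and it leaves through the ceiling at rate $\vartheta/\mathsf R^2$. Let $\mathcal A$ be the event that it survives until $\tau$. Then
\begin{equation}\label{fk}
P(\mathcal A)=\ell^\nu,\qquad E(\tau;\mathcal A)=\frac{\ell^\nu-\ell^{\nu+2}}{2\nu+1}.
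\end{equation}
Indeed, call the right-hand sides $f$ and $g$. They satisfy
\[
\tfrac12f''=\vartheta\ell^{-2}f,\qquad\tfrac12g''=\vartheta\ell^{-2}g-f,\qquad f(1)=1,\qquad g(1)=f(0)=g(0)=0.
\]
So \eqref{fk} follows from the Feynman--Kac formula on $[\gamma,1]$ by letting $\gamma\downarrow0$. At time $\tau$ the ray is at the center of the tube. It therefore leaves through the floor with total probability $\ell^\nu/2$.

\medskip\noindent\emph{Step 3: the law of $\ell^*$.}
Let $u>0$ be an atom and $y=\sG(u)$. By the definitions and Lemma~\ref{limit}, up to a null set, $\sfb^*=u$ if and only if the following three conditions hold.
\begin{itemize}
\item[(C1)] $\sH(v')\le\sG(v)$ for $0\le v<v'\le u$. On $[0,u)$ we have $\sG\ge y$ and all marks are below $1$.
\item[(C2)] $\max(y,\sup_{[0,u]}\sH)<\sJ^-$.
\item[(C3)] Either $\ell(u)\ge1$, or the ray from $u$ to the right at level $y$ leaves through the floor.
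\end{itemize}
Here (C1) says that $u\le\sr^+$ and that $u$ is a running minimizer of $\sG$, with no earlier mark of size $1$ or more. The left-hand side of (C2) is then $\sJ^+$, so (C2) selects the positive side. For $\ell(u)<1$, (C3) says that no lower value of $\sG$ occurs before $\sr^+$.

Insert an atom with mark $\ell$ at $u$, and let $e(\ell)$ be the integral over $u>0$ of the probability of (C1) and (C2). Then $e(\ell)=e(1)$ for $\ell\ge1$. By translation invariance, we may instead fix the atom and move the origin. Thus $e(\ell)$ is the mean Lebesgue measure of the set of origins, to the left of the atom, for which (C1) and (C2) hold.

For $\ell<1$, follow the ray at level $y$ from the atom to the left. There are two cases.
\begin{itemize}
\item The ray leaves through the ceiling before $\tau$. Origins beyond the exit point violate (C1), and origins before it have $\sJ^-<y$ and violate (C2).
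\item The event $\mathcal A$ occurs. Origins at distance less than $\tau$ satisfy (C1). They satisfy (C2) exactly when the ray eventually leaves through the floor, which has conditional probability $1/2$. For origins at distance greater than $\tau$, the two conditions are those for an atom of mark $1$ placed at distance $\tau$.
\end{itemize}
The strong Markov property and \eqref{fk} now give
\[
e(\ell)=\frac{\ell^\nu-\ell^{\nu+2}}{2(2\nu+1)}+\ell^\nu e(1),\qquad0<\ell<1.
\]

Condition (C3) concerns the tube to the right of $u$, so it is independent of (C1) and (C2). By the Mecke formula \cite[Theorem~4.1]{lp}, counting both sides of the origin,
\[
P(\ell^*\ge1)=2\int_1^\infty2\vartheta\ell^{-3}e(1)\,d\ell=\nu(\nu-1)e(1),
\]
and, for $0<x\le1$,
\[
P(\ell^*<x)=2\int_0^x2\vartheta\ell^{-3}\,\frac{\ell^\nu}2\,e(\ell)\,d\ell=\frac\nu2\Bigl(e(1)+\frac1{2(2\nu+1)}\Bigr)x^{2\nu-2}-\frac{\nu-1}{4(2\nu+1)}x^{2\nu}.
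\]
Since $\sfb^*$ is almost surely an atom, the two probabilities add up to one when $x=1$. This forces
\[
e(1)=\frac{8\nu+3}{2\nu(4\nu^2-1)},
\]
and substitution gives both formulas of the theorem.\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{typical}}

Divide $\zz$ into \emph{cells} $C_i=(iq,(i+1)q]$, where $q=\lfloor\eta^2s^2\rfloor$. Put $h_i=\max_{C_i}H$ and $g_i=\min_{C_i}G$, and let $M=\lfloor1/(2\eta)\rfloor$. Call $C_i$ a \emph{top} if $h_i>h_{i'}$ whenever $2\le|i-i'|\le M$, and a \emph{bottom} if $g_i<g_{i'}$ for all such $i'$. Let $\calg_n$ be the event that the following hold, where all indices and cells lie in $[-2Ks^2,2Ks^2]$.
\begin{itemize}
\item[(a)] $|r^\pm|\le(K-1)s^2$.
\item[(b)] If $0<|j-k|\le2\eta s^2$, then $|V_j-V_k|\le s/4$ and $\max(\Delta_j,\Delta_k)\ge s$. In particular, $H_k\le G_j-3s/4$.
\item[(c)] If $|i-i'|\ge2$, each of $h_i,g_i$ differs from each of $h_{i'},g_{i'}$ by more than $2m$.
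\item[(d)] Neither $C_{-1}$ nor $C_0$ is a top or a bottom.
\end{itemize}

\noindent\emph{The probability of $\calg_n$.}
Consider three consecutive runs of $\lceil s^2\rceil$ indices. By \eqref{s}, a run contains an index with $\Delta_k\le s$ with probability at least $1-e^{-1}$. By Kolmogorov's inequality, there is a constant $x$ such that $V$ oscillates over a run by at most $xs$ with probability at least $3/4$. So, with probability bounded away from zero, the first and third runs have both properties while the $\zeta_k$ of the second run add up to more than $(2x+3)s$. Then $H_k>G_j$ for some $j$ in the first run and some $k$ in the third. Disjoint triples of runs are independent, so $r^+/s^2$ is tight. The same holds for $r^-/s^2$, and we choose $K$ so that (a) is likely.

Next we choose $\eta$ small. The first part of (b) is then likely by Donsker's theorem. By \eqref{s}, the second part fails with probability at most $8K\eta+o(1)$. Any $M$ consecutive cells contain at most two tops and two bottoms, so by stationarity (d) fails with probability at most $8/M$.

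Finally, each difference in (c) contains, as an independent summand, the sum of the $\zeta_k$ over an intermediate cell. By the central limit theorem, the difference lies in $[-2m,2m]$ with probability at most $C\epsilon/\eta+o(1)$. The number of differences is bounded in $n$, so (c) is likely when $\epsilon$ is small.

\medskip\noindent\emph{The two sides are separated.}
By (b), $r^+-b^+>2\eta s^2$. So the cell $C_i$ of $b^+$ lies in $[1,r^+)$, and $G_{b^+}=g_i$. If $J^+>G_{b^+}$, then by (b) the maximum of $H$ on $[1,b^+]$ is attained more than $2\eta s^2$ before $b^+$. Hence either $J^+=G_{b^+}=g_i$, or $J^+=h_{i'}$ for some $i'\ge0$. The same holds for $J^-$ with negative cells.

If the two cells involved are not $C_0$ and $C_{-1}$, then $|J^+-J^-|>2m$ by (c). Suppose they are $C_0$ and $C_{-1}$. If one value is a $g$ and the other an $h$, the same bound follows from (b). If both are $h$'s, the larger is the maximum of $H$ on $(r^-,r^+)$, and by (c) its cell is a top. If both are $g$'s, the smaller is the minimum of $G$ on $(r^-,r^+)$, and its cell is a bottom. These two cases contradict (d). So $|J^+-J^-|>2m$, and by symmetry we may assume that $J^->J^++2m$.

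\medskip\noindent\emph{The right barrier.}
Let $r'\le r^+$ be the first $k\ge2$ with $H_k>\min_{1\le j<k}G_j-m$, and let $b'$ be the first minimizer of $G$ on $[1,r')$. By (b), $r'-b'>2\eta s^2$, so $G_{b'}$ is the minimum of $G$ over the cell of $b'$.

Let $C$ be the cell of $r'$, and let $r$ maximize $H$ on $C$. Since $H_r>G_{b'}-m$, condition (c) gives $H_r>G_{b'}+2m$. We have $r\ge r'$, because $H_k\le G_{b'}-m$ for $b'<k<r'$. By (b), $G_j\ge H_r$ for all $j\in C$. It follows that $r^+\le r$, that $b'=b^+=b$, and that $G\ge G_b$ on $[1,r')\cup C$. By (c) again, $G_j>G_b+2m$ for every $j\in[1,r]$ that is not near.

\medskip\noindent\emph{The left barrier.}
Let $l$ be the largest $k\le0$ with $H_k>J^++m$. We have $l\ge r^-$, since $\max_{[r^-,0]}H\ge J^-$. By the min-max formula \eqref{J} for $J^-$ and the inequality $H_l\le G_l$,
\begin{equation}\label{left}
G_j\ge J^->J^++2m\qquad\text{for }l\le j\le0.
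\end{equation}

\noindent\emph{Conclusion.}
Property (T3) follows from the choice of $l$ and $r$. Property (T1) follows from (T3), (a), (b) and the separation of $J^\pm$.

For (T4), it remains to consider a near index $j\ne b$. If one of $j,b$ is long, then by (b) the other has $\Delta\ge s$ and a ceiling higher by at least $s/4\ge m$. Since $G_j\ge G_b$, the long one must be $b$.

For (T2), first let $l\le j<k\le b$. If $j\ge1$, use $k<r'$. If $j\le0$, use \eqref{left} and $H_k\le J^++m$. Now let $b\le k<j\le r$. If $j-k\le2\eta s^2$, use (b). Otherwise $k<r'$. For $k>b$ we then have $H_k\le G_b-m\le G_j-m$, and for $k=b$ we have $H_b\le G_b\le G_j-m$ by (T4).\qed

\subsection{Stationary drifts}

\begin{remark}\label{stationary}\rm
The setting of \cite{mrs} also allows a stationary sequence $(\lambda_k)$ that is independent of the i.i.d.\ gaps and for which $V_{\lfloor Nu\rfloor}/(\sigma\sqrt N)$ converges to a standard Brownian motion. Theorems~\ref{general}, \ref{sinai-thm}, \ref{clt} and~\ref{critical} and Corollary~\ref{stable} remain valid there. Indeed, by Skorokhod's representation, $V$ is within $o(s)$ of a Gaussian random walk on $[-2Ks^2,2Ks^2]$, and that walk can be taken independent of the gaps. The estimates for (a)--(c) above can be run for the Gaussian walk with a margin of order $s$ to spare, so they transfer to $V$. Condition (d) uses only stationarity. Thus Lemma~\ref{typical} holds. Lemma~\ref{joint} and the independence used for \eqref{relative} are now immediate, and the rest of those proofs uses only the invariance principle for $V$. Our proof of Theorem~\ref{golosov-thm} does require i.i.d.\ pairs.
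\end{remark}

\begin{thebibliography}{99}
\bibitem{af} D.~Aldous and J.~Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.
\bibitem{bgt} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{strong} D.~Buraczewski, P.~Dyszewski, A.~Iksanov, and A.~Marynych, \emph{Random walks in a strongly sparse random environment}, Stochastic Process. Appl. \textbf{130} (2020), 3990--4027.
\bibitem{moderate} D.~Buraczewski, P.~Dyszewski, A.~Iksanov, A.~Marynych, and A.~Roitershtein, \emph{Random walks in a moderately sparse random environment}, Electron. J. Probab. \textbf{24} (2019), no.~69.
\bibitem{quenched} D.~Buraczewski, P.~Dyszewski, and A.~Ko{\l}odziejska, \emph{Weak quenched limit theorems for a random walk in a sparse random environment}, Electron. J. Probab. \textbf{29} (2024), 1--30.
\bibitem{feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
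\bibitem{golosov} A.~O. Golosov, \emph{Localization of random walks in one-dimensional random environments}, Comm. Math. Phys. \textbf{92} (1984), 491--506.
\bibitem{golosov2} A.~O. Golosov, \emph{On limiting distributions for a random walk in a critical one-dimensional random environment}, Russian Math. Surveys \textbf{41} (1986), 199--200.
\bibitem{hw} P.~Hitczenko and J.~Weso{\l}owski, \emph{Renorming divergent perpetuities}, Bernoulli \textbf{17} (2011), 880--894.
\bibitem{ip} A.~Iksanov and A.~Pilipenko, \emph{A remark on the paper ``Renorming divergent perpetuities''}, arXiv:1402.4698.
\bibitem{kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{kesten} H.~Kesten, \emph{The limit distribution of Sinai's random walk in random environment}, Physica A \textbf{138} (1986), 299--309.
\bibitem{favourite} A.~Ko{\l}odziejska, \emph{On favourite sites of a random walk in moderately sparse random environment}, arXiv:2407.01206.
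\bibitem{kozlov} M.~V. Kozlov, \emph{On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment}, Theory Probab. Appl. \textbf{21} (1976), 791--804.
\bibitem{lp} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{mrs} A.~Matzavinos, A.~Roitershtein, and Y.~Seol, \emph{Random walks in a sparse random environment}, Electron. J. Probab. \textbf{21} (2016), no.~72.
\bibitem{schertzer} E.~Schertzer, \emph{Renewal structure of the Brownian taut string}, arXiv:1509.07343.
\bibitem{sinai} Ya.~G. Sinai, \emph{The limiting behavior of a one-dimensional random walk in a random medium}, Theory Probab. Appl. \textbf{27} (1982), 256--268.
\bibitem{notes} O.~Zeitouni, \emph{Random walks in random environment}, Lecture Notes in Math. \textbf{1837}, Springer, 2004, 189--312.
\end{thebibliography}
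\end{document}
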